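\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf \large A uniform matter-antimatter asymmetry \\ from a quantum fluctuation of a conserved charge}

\bigskip\bigskip

{\large \bf Abstract}
\end{center}
\begin{quote}
\small{
We show that inflation can turn a vacuum fluctuation of a conserved baryonic charge into the observed asymmetry, without using baryon-number or CP violation. The charge is carried by the inflaton, whose field space is negatively curved. The fluctuation fixes only the sign of the asymmetry. Its magnitude is fixed by an attractor, which we find in closed form, and the baryon isocurvature perturbation vanishes at linear order. An explicit model reproduces $\eta_B$ with $n_s\approx0.966$ and $r\approx0.002$.}
\end{quote}

\vspace{1cm}

\paragraph{1.}

The abundances of light elements and the Cosmic Microwave Background (CMB) agree on the net number of baryons per unit entropy,
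\begin{equation}
\eta_B=\frac{n_B-n_{\bar B}}{s}\approx 8.6\cdot10^{-11}~.
\label{obs}
\end{equation}
The CMB also requires this ratio to be very nearly the same across the sky. The usual explanation invokes interactions that violate baryon number, C and CP \cite{Sakharov}. Inflation is often taken to make baryon-number violation unavoidable, since a conserved charge, traced back in time, would soon carry more energy than the inflaton \cite{Dolgov}.

Kobakhidze and Manning \cite{KM} proposed that the charge is conserved and vanishes in total, and that (\ref{obs}) is an inflationary fluctuation on the scale of our horizon. For a free complex scalar they found a comoving charge density $\propto a_{\rm inf}H_{\rm inf}/\ell^2$ on a comoving scale $\ell$. This model does not achieve its aim. The present horizon $L_0$ has comoving size $L_0/a_0$, whereas Eq.~(10) of \cite{KM} contains an additional redshift factor. Removing it multiplies their final result by $(a_{\rm inf}/a_{\rm rh})(T_0/T_{\rm rh})^2$, which is below $10^{-48}$ for their reference parameters. Moreover, a fluctuation $\propto\ell^{-2}$ is dominated by short distances, so it is not uniform for any normalization. A recent study of charge transport across inflationary horizons also finds far too small a charge \cite{Xue}.

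The closest later attempt is that of Krnjaic \cite{Krnjaic}, who showed that a conserved charge can survive inflation in a spectator field with an exponentially large expectation value. There the asymmetry is an initial condition, adjusted to give (\ref{obs}). Murai, Takahashi, Yamada and Yin \cite{Murai} then showed that such scenarios have a baryon isocurvature perturbation $S_B\equiv\delta\eta_B/\eta_B=-3\zeta$, where $\zeta$ is the curvature perturbation, while the data require $|S_B|<0.17|\zeta|$. They concluded that baryogenesis must occur after the CMB scales leave the horizon. They noted a possible loophole, an asymmetry stored in the inflaton and determined by it alone, but gave no model of it.\footnote{Quantum fluctuations can also select the sign of the asymmetry in the Affleck-Dine mechanism \cite{AD,stoch}, and the inflaton can serve as the Affleck-Dine field \cite{HK}. These models create the charge through interactions that violate it. In baryon-symmetric baryogenesis \cite{DW} the charge is conserved, but an opposite charge is hidden in other particles within our horizon.}

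Here we construct a model in which the charge is conserved, the initial state is charge symmetric, and the asymmetry has both the observed size and the observed uniformity. We build on Brown's hyperinflation \cite{Brown}, developed further in \cite{hyper}. Brown showed that on a hyperbolic field space radial slow roll can be unstable, even to quantum fluctuations, towards a spiral with conserved angular momentum and adiabatic perturbations. We identify this angular momentum with baryon number. To obtain $\eta_B$ one must follow it from the vacuum through the end of inflation. We do so by finding a family of models with an exact solution valid at all times, proving that the final charge per unit energy forgets the initial data, and computing the probability that the vacuum provides a sufficient seed.

\paragraph{2.}

Let the inflaton be a complex field $\phi=\rho\,{\rm e}^{i\theta}/\sqrt2$, minimally coupled to gravity, with
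\begin{equation}
{\cal L}=-\tfrac12(\partial\rho)^2-\tfrac12f(\rho)^2(\partial\theta)^2-V(\rho)~.
\label{L}
\end{equation}
This theory is invariant under U(1), under parity and under charge conjugation $\theta\to-\theta$. A homogeneous field with charge density $n=f^2\dot\theta$ obeys
\begin{equation}
\dot n=-3Hn~,\qquad
\ddot\rho+3H\dot\rho+V_\rho=\frac{n^2f_\rho}{f^3}~,\qquad
3M^2H^2=E\equiv\frac{\dot\rho^2}{2}+\frac{n^2}{2f^2}+V~,
\label{eom}
\end{equation}
where $M$ is the reduced Planck mass. The energy cost of the charge is $n^2/2f^2$. It does not grow into the past if $f\propto a^{-3}$, which is how the argument of \cite{Dolgov} will be avoided.

We choose a mass $m$ and two numbers $0<\alpha<1$ and $0<p\le1$, and define
\begin{equation}
b=\frac{3}{3+\alpha}~,\quad \mu^2=\frac{4b}{3}M^2~,\quad
\sigma(x)=1-{\rm e}^{-x}~,\quad G(x)=\frac{(1+x)^p-1}{p}~.
\end{equation}
Here $x\ge0$ is a radial coordinate that vanishes at $\rho=0$, and a prime will denote $d/dx$. The model is
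\begin{equation}
\rho'=\frac{\mu}{2}\sqrt{\frac{G'}{G}}~,\qquad
f^2=\frac{\mu^2{\rm e}^{2x}\sigma}{G'(1-b\sigma)}~,\qquad
V=m^2\mu^2\left(G-\frac{\sigma G'}{2}\right).
\label{model}
\end{equation}
Near the origin $\rho^2=\mu^2x+\dots$, $f^2=\rho^2+\dots$ and $V=m^2\rho^2/2+\dots$ are analytic in $x$. Hence $\phi$ is an ordinary field of mass $m$ with Planck-suppressed self-interactions, and U(1) is unbroken in the vacuum. Far from the origin $V\propto\rho^{2p}$ and $\ln f\propto\rho^2$. Kinetic functions of this form are known to sustain gauge fields during inflation \cite{gauge}.

Equations (\ref{eom}) have the exact solution
\begin{equation}
n=\pm\bar n\equiv\pm m\mu^2({\rm e}^x-1)~,\quad
E=\bar E\equiv3M^2\bar H^2\equiv m^2\mu^2G~,\quad
\dot x=-3\bar H\sigma~.
\label{exact}
\end{equation}
To check it, note first that $\bar n'/\bar n=1/\sigma$, so the charge is conserved. Next, the radial speed $v\equiv3\bar H\sigma\rho'$ and the angular term $A\equiv\bar n^2/f^2$ are given by
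\begin{equation}
v^2=b\sigma^2\,m^2\mu^2G'~,\qquad A=\sigma(1-b\sigma)\,m^2\mu^2G'~.
\label{vA}
\end{equation}
Thus $v^2+A=\sigma\bar E'$. This gives both the Friedmann equation, $(v^2+A)/2+V=\bar E$, and the continuity equation, $d\bar E/dt=-3\bar H(v^2+A)$. The latter implies the radial equation because $\dot\rho\neq0$.

Along (\ref{exact}) we have
\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{3\sigma G'}{2G}~,\qquad a^3\propto\frac{1}{{\rm e}^x-1}~.
\label{eps}
\end{equation}
For $x\gg1$ the universe inflates, with about $x/3$ e-folds remaining. For $x\to0$ it is matter dominated and $\bar E/\bar n\to m$. The final condensate therefore consists entirely of particles, or entirely of antiparticles.

\paragraph{3.}

We now show that this outcome does not depend on the initial charge. For an arbitrary homogeneous solution put
\begin{equation}
w=\frac{n}{\bar n(x)}~,\quad u=-\frac{\dot\rho}{v(x)}~,\quad
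h^2\equiv\frac{H^2}{\bar H(x)^2}=1+\frac{v^2(u^2-1)+A(w^2-1)}{2\bar E}~.
\end{equation}
Since (\ref{exact}) is a solution, $V_\rho=3\bar Hv+Af_\rho/f-vv_\rho$. Substituting this in (\ref{eom}), and using $v\partial_\rho=3\bar H\sigma\partial_x$ and $dN=Hdt$, we obtain without approximation
\begin{align}
\frac{dx}{dN}&=-\frac{3\sigma u}{h}~,\qquad\qquad
\frac{dw}{dN}=3w\left(\frac uh-1\right),\nonumber\\
\frac{du}{dN}&=\frac3h\left[1-hu+(1-w^2)\frac{A}{v^2}\frac{\sigma f'}{f}+(u^2-1)\frac{\sigma v'}{v}\right].
\label{full}
\end{align}
The sign of $w$ never changes, and by charge conjugation we may take $w>0$. Let the solution start at $x=x_0$, $N=0$, with $(w,u)$ in any fixed compact subset ${\cal K}$ of this half-plane. We follow it through three stages.

At large $x$ we have $A/v^2\to\alpha/3$, $f'/f\to1$, $v'/v\to0$ and $h\to1$, so that (\ref{full}) tends to
\begin{equation}
\frac{dw}{dN}=3w(u-1)~,\qquad \frac{du}{dN}=-3(u-1)+\alpha(1-w^2)~.
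\label{limit}
\end{equation}
On bounded sets of $(w,u)$ the omitted terms and their first derivatives are ${\cal O}(1/x)$. The omitted terms also vanish identically at $(1,1)$. The system (\ref{limit}) has the Lyapunov function
\begin{equation}
{\cal U}=\frac32(u-1)^2+\alpha\left(\frac{w^2-1}{2}-\ln w\right),\qquad
\frac{d\,{\cal U}}{dN}=-9(u-1)^2~.
\end{equation}
Its sublevel sets in $w>0$ are compact, and the only orbit there that stays on $u=1$ is the point $(1,1)$. By LaSalle's principle every orbit with $w>0$ tends to this point. Small deviations obey
\begin{equation}
\frac{d^2\delta w}{dN^2}+3\frac{d\,\delta w}{dN}+6\alpha\,\delta w=0~,
\label{lin}
\end{equation}
and decay at the rate $\kappa_0=\frac12{\rm Re}\,(3-\sqrt{9-24\alpha})>0$.

Fix $0<\kappa<\kappa_0$. In a suitable norm, (\ref{limit}) contracts a small ball around $(1,1)$ at a rate greater than $\kappa$. It also carries all of ${\cal K}$ into the interior of this ball within a bounded number of e-folds. By the stated properties of the omitted terms, both facts remain true for (\ref{full}) while $x\ge x_1$, if $x_1$ is large enough. Hence $|(w,u)-(1,1)|={\cal O}({\rm e}^{-\kappa N})$ in this range. The first equation of (\ref{full}) then shows that $x_1$ is reached at $N=(x_0-x_1)/3+{\cal O}(1)$. At that moment, and for large $x_0$, the solution differs from the solution (\ref{exact}) with the same $x$, $\theta$ and $a$ by
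\begin{equation}
\delta={\cal O}({\rm e}^{-\kappa x_0/3})~.
\label{delta}
\end{equation}

The second stage runs from $x_1$ to a fixed time $t_1$ well after inflation. Its duration is finite and independent of $x_0$, and the equations for $\phi$ are smooth. The difference therefore remains ${\cal O}(\delta)$.

In the third stage the field oscillates indefinitely, and we must exclude a secular growth of the difference. Put $\xi=a^{3/2}$ and $\psi=\xi\phi$. The field equation is $\ddot\phi+3H\dot\phi+m^2\phi=R$, where $R$ is of at least cubic order in $(\phi,\dot\phi)$. It becomes $\ddot\psi+m^2\psi=\xi R+(\ddot\xi/\xi)\psi$. Here $\ddot\xi/\xi$ equals $-3/(4M^2)$ times the pressure, and so is of at least quadratic order. The Friedmann equation reads
\begin{equation}
\tfrac43M^2\dot\xi^2=a^3E=|\dot\psi|^2+m^2|\psi|^2+{\cal O}(1/\xi)~,
\end{equation}
and can be solved for $\dot\xi$ when $\xi$ is large. The system thus takes the form
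\begin{equation}
\dot\xi=Y(\psi,\dot\psi,1/\xi)>0~,\qquad
\ddot\psi+m^2\psi=\xi^{-2}Z(\psi,\dot\psi,1/\xi)~,
\label{late}
\end{equation}
with $Y$ and $Z$ smooth up to $1/\xi=0$, away from $\psi=\dot\psi=0$. On (\ref{exact}) the quantity $a^3E$ tends to a positive constant. Therefore $(\psi,\dot\psi)$ stays in a compact part of this domain, and $\xi$ is bounded above and below by positive multiples of $t$.

Let $D(t)$ be $\delta$ plus the largest difference in $(\psi,\dot\psi)$ between the two solutions on $[t_1,t]$. Below, $C$ denotes constants independent of $t$ and $x_0$. While $D$ is small, the first equation of (\ref{late}) gives $|\delta\dot\xi|\le C(D+|\delta\xi|/t^2)$, and hence $|\delta\xi|\le CtD$. The sources in the second equation then differ by at most $CD/t^2$. The oscillator Green function is bounded, so
\begin{equation}
D(t)\le C\delta+C\int_{t_1}^t\frac{D(\tau)}{\tau^2}\,d\tau~.
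\end{equation}
Gronwall's inequality gives $D\le C\delta$ for all times, which also justifies treating $D$ as small.

The source in (\ref{late}) is integrable, so $\psi$ approaches $c_+{\rm e}^{imt}+c_-{\rm e}^{-imt}$, with
\begin{equation}
a^3E\to2m^2\left(|c_+|^2+|c_-|^2\right),\qquad a^3n\to2m\left(|c_+|^2-|c_-|^2\right).
\label{c}
\end{equation}
On (\ref{exact}) $E/n\to m$, which means $c_-=0$. For our solution, then, $c_-={\cal O}(\delta)$. Combining (\ref{delta}) and (\ref{c}), we have proved that for all data in ${\cal K}$ and all sufficiently large $x_0$
\begin{equation}
0\le1-\lim_{t\to\infty}\frac{m|n|}{E}\le C\,{\rm e}^{-2\kappa x_0/3}~.
\label{main}
\end{equation}
A longer period of inflation thus brings the asymmetry of the condensate closer to its maximal value.

The precise functions (\ref{model}) are not essential. Suppose that $f$ and $V$ are slightly deformed on a compact range of $x>0$, and take $x_1$ above this range. The same proof applies, with the continuation of (\ref{exact}) as the reference solution. The ratio $m|n|/E$ then tends to a constant close to 1, which is independent of the initial data up to ${\cal O}({\rm e}^{-\kappa x_0/3})$.

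\paragraph{4.}

It remains to obtain $w\neq0$ from a state with no charge. Let inflation begin at large $x$ on the radial trajectory $w=0$, with $\theta$ in the Bunch-Davies vacuum. This state is charge symmetric. On a spatial torus we can set the total charge exactly to zero, since this constrains only the $k=0$ mode. From here on we treat fluctuations at leading order in slow roll and evolve super-Hubble regions as separate universes \cite{SB}.

For $w=0$, Eq.~(\ref{limit}) gives $u=1+\alpha/3$, so $f\propto a^{-3-\alpha}$. Charge conjugation forbids linear mixing of $\theta$ with $\rho$ or with the metric. Its quadratic action in conformal time $\eta$ is
\begin{equation}
S=\frac12\int d\eta\,d^3\vec y\;z^2\left[(\partial_\eta\theta)^2-(\nabla\theta)^2\right],\qquad z=af\propto(-\eta)^{2+\alpha}~.
\end{equation}
The mode functions of $\theta$ and of the comoving charge density $Q=a^3n=z^2\partial_\eta\theta$ are
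\begin{equation}
\theta_k=\frac1z\sqrt{\frac{-\pi\eta}{4}}\,H^{(1)}_{3/2+\alpha}(-k\eta)~,\qquad
Q_k=kz\sqrt{\frac{-\pi\eta}{4}}\,H^{(1)}_{5/2+\alpha}(-k\eta)~.
\end{equation}
Outside the horizon $Q_k$ is constant, so no charge is being produced. What grows is the ratio $w=Q/(a^2z\sqrt A)$. Using $|H^{(1)}_\nu(q)|\to\Gamma(\nu)(2/q)^\nu/\pi$ as $q\to0$, we find its spectrum,
\begin{equation}
\frac{k^3|w_k|^2}{2\pi^2}=\Delta^2\left(\frac{aH}{k}\right)^{2\alpha},\qquad
\Delta^2=\frac{4^{1+\alpha}\,\Gamma(\frac52+\alpha)^2}{\pi^3}\,\frac{H^4}{A}~.
\label{spec}
\end{equation}
The longest wavelengths dominate, in contrast with the $k^4$ spectrum of the free field in \cite{KM}.

Let $k_i$ be the first mode to leave the horizon, and count $N=\ln(aH/k_i)$ from that moment. As in \cite{KM}, we average with a Gaussian window of comoving width $\ell$, here a few Hubble radii. For $k_i\ell\ll1$,
\begin{align}
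\langle w_\ell^2\rangle&=\Delta^2\int_{k_i}^\infty\frac{dk}{k}\left(\frac{aH}{k}\right)^{2\alpha}{\rm e}^{-k^2\ell^2}\approx\frac{\Delta^2}{2\alpha}\,{\rm e}^{2\alpha N}~,\nonumber\\
\ell^2\langle(\nabla w_\ell)^2\rangle&\approx\frac{\Delta^2}{2}\,\Gamma(1-\alpha)\,(aH\ell)^{2\alpha}~.
\label{var}
\end{align}
The second line uses $\alpha<1$. The typical value of $w$ in a Hubble patch grows exponentially, while its variation across the patch stays of order $\Delta$.

Choose a threshold $w_c$ with $\Delta\ll w_c\ll1$, and follow the patch around a given comoving point. Linear theory holds there, up to relative corrections ${\cal O}(w_c^2)$, for as long as $|w|<w_c$. The probability that the threshold has not been reached after $N$ e-folds is therefore at most the probability that the Gaussian variable $w_\ell$ lies in $(-w_c,w_c)$:
\begin{equation}
P_{\rm fail}\lesssim\frac{2w_c}{\sqrt{2\pi\langle w_\ell^2\rangle}}=2\sqrt{\frac{\alpha}{\pi}}\;\frac{w_c}{\Delta}\,{\rm e}^{-\alpha N}~.
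\label{prob}
\end{equation}
Including modes with $k<k_i$ would only increase the variance and strengthen this bound.

Once $|w|=w_c$, further fluctuations of size $\Delta$ are small perturbations and have a negligible chance of reversing the sign. The patch now has $(|w|,u)\approx(w_c,1+\alpha/3)$, and (\ref{main}) applies to it. If this happens well before the present horizon scale exits, the whole observable universe inherits a single sign. The two signs are equally likely. The compensating antimatter lies beyond our horizon, as observations require \cite{CDG}.

\paragraph{5.}

To transfer the charge to quarks we give $\phi$ baryon number 2, and add a gauge-singlet Dirac fermion $\chi$ with baryon number 1 and $m_\chi\ll m$:
\begin{equation}
{\cal L}_{\rm int}=-\frac y2\,\phi^*\chi_L\chi_L+\frac{1}{\Lambda^2}\,\bar\chi\,udd+{\rm h.c.}
\end{equation}
The couplings are real and conserve $B$ and $L$. The condensate decays with width $\Gamma_\phi=y^2m/32\pi$, and we choose $\Lambda$ so that $\chi$ decays promptly. In the sudden-decay approximation, an entropy density $s=4E/3T_{\rm rh}$ is released when $H=\Gamma_\phi$. By (\ref{main}), the baryon density at that time is $\pm2E/m$.

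The only violation of $B$ in the theory is due to electroweak sphalerons. They conserve $B-L$ and, for $T_{\rm rh}$ above the weak scale, merely reduce the asymmetry by the factor $28/79$ \cite{HT}. We arrive at
\begin{equation}
|\eta_B|=\frac{42}{79}\,\frac{T_{\rm rh}}{m}~.
\label{eta}
\end{equation}
This depends neither on the size of the original fluctuation nor on the scale $\ell$.

Consider now the perturbations on CMB scales. They displace each patch along the solution (\ref{exact}), which is a shift in time, and away from it by a small amount $\delta_*$. The last two stages of the proof above give $c_-={\cal O}(\delta_*)$. By (\ref{c}), the final $m|n|/E$ then changes only by ${\cal O}(\delta_*^2)$. Since $T_{\rm rh}$ is the same in every patch,
\begin{equation}
S_B=0\quad\mbox{at linear order,}
\label{iso}
\end{equation}
up to terms suppressed by $\Gamma_\phi/m$. The reason why the result $S_B=-3\zeta$ of \cite{Murai} does not apply is that the charge is itself the clock. Reheating occurs at a fixed value of $|n|$, and $n\propto a^{-3}$. Hence $\zeta=\delta N=\delta n/3n$, with $\delta n$ evaluated on a flat slice after horizon exit. This initial excess of charge cancels the extra dilution $-3\zeta$.

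Finally, the same field must give the observed curvature spectrum. At large $x$ we have $f_\rho/f\approx3H/v$ and $V_\rho\approx3H(v^2+A)/v$. The turning rate of the trajectory and the mass of the entropy mode are then
\begin{align}
\Omega&=\frac{V_\rho\sqrt A}{v^2+A}\approx\sqrt{3\alpha}\,H~,\nonumber\\
m_s^2&=\frac{AV_{\rho\rho}+v^2V_\rho f_\rho/f}{v^2+A}-(v^2+A)\frac{f_{\rho\rho}}{f}+3\Omega^2\nonumber\\
&\approx\left[9-(9+3\alpha)+9\alpha\right]H^2=6\alpha H^2~,
\end{align}
in agreement with (\ref{lin}). Huenupi, Mu\~noz, Palma and Sypsas have solved the linear perturbation equations for constant $\lambda=2\Omega/H$ and $m_s/H$. For $m_s^2=2H^2$ they find that the single-field spectrum is multiplied by $F=\sinh(\pi\lambda)/\pi\lambda$ (Eq.~(33) of \cite{HMPS}). We take $\alpha=1/3$, which gives this mass and $\lambda=2$, so that $F\approx42.6$. With (\ref{eps}) and $dx/dN\approx-3$,
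\begin{equation}
{\cal P}_\zeta=\frac{FH^2}{8\pi^2\epsilon M^2}~,\qquad
n_s-1=-\frac{6G'}{G}+\frac{3G''}{G'}~,\qquad
r=\frac{16\epsilon}{F}~.
\label{cmb}
\end{equation}

The point $x_*$ at which the pivot scale $k_*/a_0=0.05~{\rm Mpc}^{-1}$ exits is free of the usual reheating uncertainty. The charge now found in a volume $(a_0/k_*)^3$ was already present in the volume $H_*^{-3}$. With today's baryon density $n_{B0}\approx2.5\cdot10^{-7}~{\rm cm}^{-3}$, this means
\begin{equation}
\frac{56}{79}\,\frac{\bar n(x_*)}{H_*^3}=n_{B0}\left(\frac{a_0}{k_*}\right)^3\approx5.9\cdot10^{70}~.
\label{pivot}
\end{equation}
For $p=1/2$, Eq.~(\ref{pivot}) and ${\cal P}_\zeta=2.1\cdot10^{-9}$ give $x_*\approx140$, $\epsilon_*\approx5.8\cdot10^{-3}$ and $H_*\approx1.2\cdot10^{13}$ GeV. Equations (\ref{obs}), (\ref{exact}), (\ref{eta}) and (\ref{cmb}) then yield
\begin{equation}
m\approx3.9\cdot10^{12}~{\rm GeV}~,\quad T_{\rm rh}\approx640~{\rm GeV}~,\quad n_s\approx0.966~,\quad r\approx0.002~.
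\end{equation}
These values agree with the Planck measurement $n_s=0.965\pm0.004$ \cite{Planck} and with the bound $r<0.036$ \cite{BK}.\footnote{Adding ACT and DESI data gives the higher value $n_s=0.974\pm0.003$ \cite{ACT}. Lowering $p$ raises our prediction, up to $0.970$ as $p\to0$.} The reheating temperature corresponds to $y\approx4\cdot10^{-12}$. Such a small value is technically natural, because the number of $\phi$ particles is separately conserved at $y=0$.

In this example $\Delta$ lies between $10^{-4}$ and $3\cdot10^{-4}$. With $w_c=0.1$, Eq.~(\ref{prob}) gives $P_{\rm fail}\lesssim10^{-6}$ after 60 e-folds. We allow about 20 more for relaxation to the attractor, and 52 from the exit of the present horizon to the end of inflation. About 130 e-folds in total are therefore enough, which corresponds to starting at $x\gtrsim420$, or $\rho\gtrsim17M$.

The price is a field space of very large circumference. This is unavoidable at such a Hubble rate. In any model of the form (\ref{L}) one has $n^2/f^2\le2\epsilon M^2H^2$, and with the above $H_*$ and $\epsilon_*$ Eq.~(\ref{pivot}) requires $f_*\gtrsim2\cdot10^{61}M$. Our model exceeds this minimum by a factor of about 3. In a flat field space, as in \cite{Krnjaic}, $f$ is also the distance to the vacuum. Here that distance is $\rho_*\approx10M$, and the curvature radius of the field space, $v/3H\approx0.03M$, is far above $H_*$.

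\paragraph{6.}

We have shown that the observed baryon asymmetry can originate as a vacuum fluctuation of a conserved charge in a universe with no net charge. The fluctuation selects a sign, and the attractor (\ref{exact}) sets the magnitude (\ref{eta}). This realizes the idea of \cite{KM}, removes the asymmetric initial condition of \cite{Krnjaic}, and satisfies the isocurvature bound of \cite{Murai}, although the charge of our universe is in place before the CMB scales leave the horizon.

The solution (\ref{exact}) and the bound (\ref{main}) hold for the full homogeneous equations. The results on fluctuations rely on the standard linear, slow-roll and separate-universe approximations, and we have neglected sub-Hubble clustering of the condensate before it decays. Like \cite{KM,Krnjaic}, we assume an exact global symmetry, and we have not derived (\ref{model}) from an ultraviolet theory. The bispectrum, which we have not computed, would provide a further test of the model.

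\end{document}
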